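\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\SSy}{\operatorname{SSy}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Prov}{\operatorname{Pr}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Lim}{\operatorname{lim}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Ready}{\mathrm{Ready}}
\newcommand{\Lmod}{\mathcal L^{\Diamond}}
\newcommand{\satend}{\models_{\mathrm{end}}}
\newcommand{\satext}{\models_{\mathrm{ext}}}
\newcommand{\KO}{\mathcal O}
\newcommand{\cont}{\mathfrak c}
\newcommand{\of}{\subseteq}

\title[The strength of arithmetic potentialism]{The expressive strength of arithmetic potentialism and the continuum hypothesis}
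\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins showed that the models of Peano arithmetic have the same propositional modal logic, S4, under end-extension, arbitrary extension and several other extension concepts. We study the full language, in which modal operators mix freely with quantifiers, and answer his questions about its expressive power. Over nonstandard models, twelve extension modalities collapse to two. The end-extension modality is eliminable: it expresses exactly what can be expressed with a predicate for the standard cut. The arbitrary-extension modality expresses all of third-order arithmetic at every countable model, and third-order arithmetic is its exact strength when the worlds have size at most the continuum. Consequently the quantified modal logic of end-extensions has the complexity of the $\omega$-jump of Kleene's $\KO$, while there is a sentence of pure quantified modal logic that is valid for arbitrary extensions if and only if the continuum hypothesis holds. The main construction is a perfect set of reals that can be added independently to the standard systems of suitable models of any cardinality.
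\end{abstract}

\maketitle

\section{Introduction}

A potentialist about arithmetic holds that the numbers are never all present at once. Whichever numbers we have, there could be more, and so the claims of arithmetic are properly made with modal operators. Linnebo and Shapiro \cite{LS} have developed this modal reading of the old doctrine, and Hamkins and Linnebo \cite{HL} have supplied it with a model theory. One would like to know how much such a potentialist is able to say, and hence on which questions the position is committed to there being an answer. When the possible worlds converge to a limit, the modal language recovers truth in that limit. When they branch, there is no limit structure against which to measure it.

The basic branching example is the class of models of Peano arithmetic, investigated by Hamkins \cite{H} and, in connection with interpretability, by Shavrukov and Visser \cite{V}. Using Woodin's universal algorithm \cite{Wo}, Hamkins proved that the propositional modal logic of every such model, allowing parameters, is S4. This holds for end-extensions, for arbitrary extensions, and for other extension concepts as well. At the propositional level these forms of potentialism therefore look much alike.

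With quantifiers, Hamkins found that the arbitrary-extension modality expresses second-order arithmetic and differs from the end-extension modality. He asked how expressive the end-extension language is, and specifically whether it can define the halting problem, arithmetic truth or projective truth. He asked whether either of the two modalities can be expressed from the other, and how far the remaining modalities agree with them \cite[sections 3 and 7]{H}.

We answer these questions here. The two principal modalities turn out to lie very far apart. In a nonstandard world, every assertion about end-extensions, however deeply its modal operators are nested, can be restated without mentioning any other world. Assertions about arbitrary extensions reach past second-order arithmetic to the whole theory of sets of reals, including the continuum hypothesis.

\section{Two potentialist systems and their language}

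Fix a consistent c.e.\ theory $T\supseteq\PA$ in the language of arithmetic. A \emph{world} is a model of $T$. The full potentialist language $\Lmod$ is the closure of the atomic formulas of arithmetic under connectives, quantifiers and $\Diamond$, with $\Box=\neg\Diamond\neg$. Given an accessibility relation $\sqsubseteq$, quantifiers range over the current world, and
$$M\models\Diamond\varphi(\vec a)\quad\text{if and only if}\quad N\models\varphi(\vec a)\text{ for some }N\sqsupseteq M.$$
We write $\satend$ when $\sqsubseteq$ is end-extension and $\satext$ when it is arbitrary extension. Extensions need not be proper or elementary.\footnote{The worlds form a proper class, so in ZFC satisfaction is defined one formula at a time and the translation theorems are schemes. Statements about the set of all validities of the unrestricted system may be read in Kelley--Morse set theory. Alternatively, one may restrict the worlds to size at most any fixed cardinal $\kappa\geq\cont$, where $\cont=2^{\aleph_0}$. The proofs are the same.}

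A \emph{real} is a subset of $\omega$, identified with a point of $2^\omega$. An element $a$ of a world codes the real $\hat a$ consisting of the standard $n$ for which the $n$th binary digit of $a$ is $1$. The \emph{standard system} of $M$ is $\SSy(M)=\{\hat a\mid a\in M\}$. We write $(M,\omega)$ for $M$ with a predicate for its standard cut. \emph{Third-order arithmetic} is the theory of numbers, reals and arbitrary sets of reals.

A \emph{pure} modal formula is built from relation symbols and equality. A \emph{realization} replaces each $k$-ary relation symbol by an arithmetic formula in $k$ free variables. The \emph{quantified modal logic} of a potentialist system is the set of pure sentences all of whose realizations are true in every world. Finally, $\KO$ is Kleene's complete $\Pi^1_1$ set, and we identify its $\omega$-jump $\KO^{(\omega)}$ with the first-order theory of $(\N,\KO)$.

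\begin{maintheorem}\
\begin{enumerate}
\item Under the end-extension modality, there are computable translations in both directions between $\Lmod$ and the first-order language of $(M,\omega)$, preserving satisfaction in every nonstandard world $M$.
\item On nonstandard worlds, each of the twelve extension modalities listed in section~\ref{S.other} agrees on all of $\Lmod$ with either the end-extension or the arbitrary-extension modality.
\item There is a computable translation $\varphi\mapsto\varphi^*$ of sentences of third-order arithmetic into $\Lmod$ such that, for every world $M$ with countable standard system, $M\satext\varphi^*$ if and only if $\varphi$ is true.
\item If $\N\models T$, the quantified modal logic of end-extensions is many-one equivalent to $\KO^{(\omega)}$. For any $T$, third-order truth is many-one reducible to the quantified modal logic of arbitrary extensions, and the two are equivalent when worlds have size at most $\cont$.
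\end{enumerate}
\end{maintheorem}

We do not obtain an upper bound for arbitrary extensions of unrestricted cardinality; see question~\ref{Q.large}.

The theorem builds on several lines of earlier work. The structures $(M,\omega)$ were studied by Kanovei \cite{Kan} and by Kaye, Kossak and Wong \cite{KKW}, and Kaye \cite{K14} showed that $(M,\omega)$ is locally interpretable in $(\omega,\SSy(M))$. The quantifier step in our proof of (1) is a form of that reduction. The modal step uses the method of Wilkie \cite{Wi} and Guaspari \cite{Gu} for prescribing the theory of an end-extension.

Statement (3) raises Hamkins's projective truth theorem by a full order. The closest precedent for the construction behind it is due to Wang \cite{Wa}, who embeds the power set of the continuum into the standard systems of elementary extensions of a countable nonstandard model, and under Martin's axiom of a model of size less than $\cont$. A single family of extensions is not enough for our purpose, because $\Box$ also ranges over worlds that we did not build. We need to continue the construction from \emph{every} world with a suitable standard system, whatever its size, and section~\ref{S.perfect} does this in ZFC. The passage to pure modal logic in (4) adapts the use of Tennenbaum's theorem in predicate provability logic by Artemov and Vardanyan (see \cite[chapter 17]{B}).

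\section{Types in extensions of models of arithmetic}

Let $T_k$ consist of the axioms of $T$ enumerated by stage $k$. Write $\Con_k(\theta(\vec a))$ for the $\Pi_1$ assertion that $T_k$ is consistent with the result of substituting the numerals for $\vec a$ into $\theta$, and write $\Prov_k(\theta(\vec a))$ for $\neg\Con_k(\neg\theta(\vec a))$. We use the following classical facts, for which see \cite{K91,HP}.

\begin{enumerate}
\item[(a)] \emph{Persistence.} $\Sigma_1$ formulas persist from a world to all its extensions. In particular, $\hat a$ does not change. If $M$ is nonstandard, then $\SSy(M)$ is the family of traces on $\omega$ of its parametrically definable sets. This family is closed under join and Turing reducibility, and its members are coded in every nonstandard initial segment of $M$.
\item[(b)] \emph{Bounded saturation.} In a nonstandard world $M$, a finitely satisfiable set of formulas of bounded complexity, over finitely many parameters, is realized if it belongs to $\SSy(M)$.
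\item[(c)] \emph{Reflection.} For standard $k$ and $\theta$, every world satisfies $\forall\vec x\,(\theta(\vec x)\to\Con_k(\theta(\vec x)))$.
\item[(d)] \emph{Arithmetized completeness.} Suppose that $k\in M$ is nonstandard and that $M$ regards the $M$-finite theory $U\supseteq T_k$ as consistent. Then $M$ defines a model $N$ of $U$ together with its full satisfaction relation. When each $a\in M$ is identified with the value of its numeral, $N$ is a world end-extending $M$.
\end{enumerate}

Call the extensions produced by (d) \emph{internal}. They have the same cardinality and standard system as $M$. Since their satisfaction relations are definable in $M$, they are \emph{conservative}: the trace on $M$ of any set definable in $N$ is definable in $M$. They are also computably saturated, by overspill applied to that satisfaction relation.

For $n\geq1$, let $\tp_n^M(\vec a)$ be the set of standard $\Sigma_n$ and $\Pi_n$ formulas true of $\vec a$ in $M$. If $M$ is nonstandard, the partial truth predicates show that this set belongs to $\SSy(M)$. Call a set $q$ of $\Sigma_n$ and $\Pi_n$ formulas in given variables \emph{complete} if it contains each such formula or its prenex negation. A complete set that is true of a tuple is equal to the type of that tuple.

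\begin{lemma}[Type-realization lemma]\label{L.types}
Let $M$ be a nonstandard world, $\vec a\in M$ and $n\geq1$.
\begin{enumerate}
\item A set $q$ is $\tp_n^M(\vec a,b)$ for some $b\in M$ if and only if it is complete, belongs to $\SSy(M)$, and $M\models\exists y\bigwedge s(\vec a,y)$ for all finite $s\of q$.
\item If $N\supseteq M$ is a world, then $q=\tp_n^N(\vec a)$ satisfies
\begin{equation}\tag{$*$}
M\models\Con_k\bigl(\textstyle\bigwedge s(\vec a)\bigr)\quad\text{for all $k\in\omega$ and all finite $s\of q$.}
\end{equation}
\item If $q\in\SSy(M)$ is complete and satisfies $(*)$, then $q=\tp_n^N(\vec a)$ for some internal extension $N$ of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is bounded saturation. For (2), the consistency assertions hold in $N$ by reflection, and being $\Pi_1$ they pass down to $M$.

For (3), let $c$ code $q$. For $k\in M$, let $U_k$ consist of $T_k$ and the sentences $\theta(\vec a)$, where $\theta<k$ is a formula in the appropriate variables and digit $\theta$ of $c$ is $1$. By $(*)$, $M$ regards $U_k$ as consistent for all standard $k$, and hence for some nonstandard $k$. Now apply (d).
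\end{proof}

The next two lemmas are known; see \cite[theorem 15]{V} and \cite[section 3]{H}. We include the short proofs, since we need the first for a general accessibility relation.

\begin{lemma}\label{L.cut}
Suppose that every nonstandard world accesses its internal extensions. Then the formula $\st(k):=\Box\Con(T_k)$ defines the standard cut in every world.
\end{lemma}

\begin{proof}
Standard $k$ satisfy $\st(k)$ by reflection. If $k\in M$ is nonstandard, overspill gives a nonstandard $j\leq k$ with $M\models\Con(T_j)$. By the second incompleteness theorem in $M$, the theory $T_j+\neg\Con(T_j)$ is consistent there. The resulting internal extension satisfies $\neg\Con(T_k)$.
\end{proof}

\begin{lemma}[Hamkins]\label{L.projective}
From a formula $\alpha(\vec n,\vec X)$ of second-order arithmetic one can compute a formula $[\alpha]\in\Lmod$ such that, for every world $M$, standard $\vec n$ and $a_1,\dots,a_k\in M$,
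$$M\satext[\alpha](\vec n,a_1,\dots,a_k)\quad\text{if and only if}\quad\alpha(\vec n,\hat a_1,\dots,\hat a_k)\text{ is true}.$$
\end{lemma}

\begin{proof}
Relativize number quantifiers to $\st$, read membership from binary digits, and replace $\exists X$ by $\Diamond\exists x$. This is correct by induction, since by compactness any real is coded in some elementary extension of the same cardinality.
\end{proof}

\section{Eliminating the end-extension modality}

Call an accessibility relation \emph{real-preserving} if each nonstandard world accesses all its internal extensions, and accesses only extensions with the same standard system. End-extension is such a relation. Lemma~\ref{L.types} shows that the range of possibilities for a type of bounded complexity can then be surveyed inside the present standard system. This allows the modal operators to be removed one at a time.

\begin{theorem}[Elimination theorem]\label{T.elim}
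From a formula $\varphi(\vec x)\in\Lmod$ one can compute a number $n\geq 1$ and a formula $\varphi^\sharp(p)$ of second-order arithmetic such that, for every real-preserving accessibility relation, every nonstandard world $M$ and every $\vec a\in M$,
$$M\models\varphi(\vec a)\quad\text{if and only if}\quad(\omega,\SSy(M))\models\varphi^\sharp\bigl(\tp_n^M(\vec a)\bigr).$$
\end{theorem}

\begin{proof}
We argue by induction on $\varphi$, for all lists $\vec x$ containing its free variables. For atomic $\varphi$, take $n=1$ and let $\varphi^\sharp(p)$ say that $\varphi\in p$. The connectives are immediate, since a type at a lower level is a computable restriction of the type at a higher level.

Suppose that $n$ and $\psi^\sharp$ work for $\psi(\vec x,y)$. For $\exists y\,\psi$ use level $n+1$, and let $(\exists y\,\psi)^\sharp(p)$ say:
\begin{quote}
there is a complete $q$ of level $n$ with $\psi^\sharp(q)$ such that, for every finite $s\of q$, the $\Sigma_{n+1}$ form of $\exists y\bigwedge s$ belongs to $p$.
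\end{quote}
This is correct by lemma~\ref{L.types}(1).

Suppose that $n$ and $\psi^\sharp$ work for $\psi(\vec x)$. For $\Diamond\psi$ use level $1$, and let $(\Diamond\psi)^\sharp(p)$ say:
\begin{quote}
there is a complete $q$ of level $n$ with $\psi^\sharp(q)$ such that, for every $k$ and every finite $s\of q$, the formula $\Con_k(\bigwedge s(\vec x))$ belongs to $p$.
\end{quote}
If $M$ accesses $N\models\psi(\vec a)$, then $q=\tp_n^N(\vec a)$ belongs to $\SSy(N)=\SSy(M)$. It satisfies $\psi^\sharp$ there by the induction hypothesis at $N$, and it meets the consistency conditions by lemma~\ref{L.types}(2). Conversely, given a witness $q\in\SSy(M)$, lemma~\ref{L.types}(3) provides an internal extension $N$ with $\tp_n^N(\vec a)=q$. This world is accessible and has the same standard system, so $N\models\psi(\vec a)$ by the induction hypothesis.
\end{proof}

\begin{corollary}\label{C.omega}
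Under any real-preserving modality, $\Lmod$ and the first-order language of $(M,\omega)$ are computably intertranslatable, uniformly over all nonstandard worlds. The translations do not depend on the modality.
\end{corollary}

\begin{proof}
In one direction, replace the predicate for $\omega$ by $\st$. In the other, express $\varphi^\sharp(\tp_n(\vec a))$ by restricting number quantifiers to $\omega$, letting set quantifiers range over codes, and using the partial truth predicates for membership in the type.
\end{proof}

This proves statement (1) of the main theorem, and it answers Hamkins's questions about definability.

\begin{corollary}\label{C.definable}
Under the end-extension modality:
\begin{enumerate}
\item In a nonstandard world $M$, a subset of $\omega$ is definable with parameters if and only if it is definable with parameters in $(\omega,\SSy(M))$.
\item In every world, all arithmetical sets are definable, including the halting problem.
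\item In some worlds, no other subset of $\omega$ is definable, even with parameters. In these worlds arithmetic truth is undefinable.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply theorem~\ref{T.elim}, noting that $\tp_n(m,\vec a)$ is uniformly computable from $m\in\omega$ and $\tp_n(\vec a)$. The converse and (2) follow from lemma~\ref{L.cut}. For (3), the Henkin construction gives a nonstandard world $M$ with a $\Delta^0_2$ diagram. Then $(M,\omega)$ and the enumeration of its standard cut are arithmetical, so corollary~\ref{C.omega} applies.
\end{proof}

The standard model behaves differently, since its end-extensions can code any real. Hamkins suggested that the definable sets might all be computable from $0^{(\omega)}$. The exact bound is higher, though still well short of projective truth.

\begin{theorem}\label{T.standard}
Suppose that $\N\models T$. The relations on $\N$ definable with the end-extension modality are exactly those that are first-order definable in $(\N,\KO)$. The translations in both directions are computable.
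\end{theorem}

\begin{proof}
We have $\N\satend\Diamond\psi(\vec a)$ just in case $\psi(\vec a)$ holds in $\N$ or in some nonstandard world. By corollary~\ref{C.omega} and the L\"owenheim--Skolem theorem, the second alternative says that for some countable nonstandard world $M$, the structure $(M,\omega)$ satisfies a first-order sentence computed from $\psi$ and $\vec a$. This is a $\Sigma^1_1$ property of $(\psi,\vec a)$. By induction on formulas, every modally definable relation is therefore definable in $(\N,\KO)$.

Conversely, write $e\notin\KO$ as $\exists X\,\alpha(e,X)$ with $\alpha$ arithmetical. Every real is coded in some end-extension of $\N$, so this is expressed by $\Diamond\exists x\,\alpha(e,\hat x)$, with the quantifiers of $\alpha$ relativized to $\st$.
\end{proof}

\begin{corollary}
The end-extension modality is expressible from the arbitrary-extension modality, uniformly in all worlds. The converse fails.
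\end{corollary}

\begin{proof}
Write $\varphi^\omega$ for the translation of corollary~\ref{C.omega}, with $\st$ as the predicate for the standard cut. Define $\varphi^e$ by leaving atomic formulas alone, commuting with connectives and quantifiers, and setting
$$(\Diamond\psi)^e=\bigl(\forall x\,\st(x)\wedge\Diamond\psi^e\bigr)\vee\bigl(\exists x\,\neg\st(x)\wedge(\Diamond\psi)^\omega\bigr).$$
Since every extension of $\N$ is an end-extension, induction gives $M\satend\varphi(\vec a)$ if and only if $M\satext\varphi^e(\vec a)$. There is no reverse translation, by corollary~\ref{C.definable}(3) and lemma~\ref{L.projective}.
\end{proof}

\section{The other extension modalities}\label{S.other}

Apart from their $\Sigma_n$-elementary refinements, which we leave aside, Hamkins considers twelve modalities. Six of them are given by end-extensions, conservative end-extensions, conservative extensions, extensions with the same standard system, extensions preserving a nonstandard cut, and arbitrary extensions. The other six add the demand that the extension be computably saturated. All but the two versions of arbitrary extension are covered by the elimination theorem. To compare those two, we show that the arbitrary-extension modality depends only on types and on an arbitrarily short initial segment of the world.

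Say that two worlds \emph{share a cut} if they have isomorphic nonstandard initial segments closed under exponentiation. Such worlds have the same standard system. The following is a version of the familiar construction of cofinal extensions from ultrafilters on coded sets.

\begin{lemma}\label{L.transfer}
If $M$ and $N$ share a cut and $M'\supseteq M$ is a world, then some elementary extension $N'$ of $N$ shares a cut with $M'$.
\end{lemma}

\begin{proof}
Identify the two copies of the shared cut $I$, and let $I'$ be its downward closure in $M'$, which is again closed under exponentiation. We define a type $p$ over $N$ in variables $v_c$ for $c\in I'$. Given $c_1,\dots,c_k\in I'$ and an arithmetic formula $\theta$ with parameters in $N$, choose $i\in I$ bounding the $c_j$. The set $\{\vec x\in[0,i]^k\mid N\models\theta(\vec x)\}$ has a code $d\in I$. Put $\theta(v_{c_1},\dots,v_{c_k})$ into $p$ if $M'\models\vec c\in d$.

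The assertions that a coded set is empty, or is obtained from others by restriction, Boolean operations or a change of coordinates, are $\Delta_0$. They therefore have the same truth values in $N$, $I$, $M$ and $M'$. It follows that $p$ is well defined, complete and finitely satisfiable in $N$. Let $N'\succ N$ be generated under definable functions by $N$ and a realization $\langle b_c\mid c\in I'\rangle$ of $p$.

Applying the definition of $p$ to atomic formulas shows that $c\mapsto b_c$ is an embedding of $I'$ which fixes $I$ pointwise. Suppose that $t(b_{c_1},\dots,b_{c_k})\leq i$, where $t$ is definable in $N$ and $i\in I$. We may assume that $i$ bounds the $c_j$. The restriction of $\min(t,i)$ to $[0,i]^k$ has a code $f\in I$, which still codes a function from $[0,i]^k$ to $[0,i]$ in $M'$. If $c=f(\vec c)$ there, then $t(b_{c_1},\dots,b_{c_k})=b_c$. Hence the image of $I'$ is an initial segment of $N'$.
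\end{proof}

\begin{theorem}\label{T.local}
For each $\varphi\in\Lmod$ there is $n\geq1$ such that, whenever $M$ and $N$ share a cut and $\tp_n^M(\vec a)=\tp_n^N(\vec b)$, we have $M\satext\varphi(\vec a)$ if and only if $N\satext\varphi(\vec b)$.
\end{theorem}

\begin{proof}
Atomic formulas and connectives are immediate. If $n$ works for $\psi$, then $n+1$ works for $\exists y\,\psi$ by lemma~\ref{L.types}(1), as the two standard systems are equal.

We claim that level $1$ works for $\Diamond\psi$. Suppose that $M\of M'\satext\psi(\vec a)$, and let $q=\tp_n^{M'}(\vec a)$. Choose $N'\succ N$ sharing a cut with $M'$, so that $q\in\SSy(N')$. The $\Pi_1$ conditions $(*)$ hold of $\vec a$ in $M$, and hence of $\vec b$ in $N$ and $N'$. By lemma~\ref{L.types}(3), there is an internal extension $N''$ of $N'$ with $\tp_n^{N''}(\vec b)=q$. It still shares a cut with $M'$, so $N''\satext\psi(\vec b)$ by induction. The other direction is symmetric.
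\end{proof}

\begin{theorem}
On nonstandard worlds and for all formulas of $\Lmod$, the modality of computably saturated extensions agrees with that of arbitrary extensions, and the other ten modalities agree with that of end-extensions.
\end{theorem}

\begin{proof}
A conservative extension $N$ of $M$ is an end-extension. Indeed, if $b\in N$ lies below an element of $M$, then $\{x\in M\mid x\geq b\}$ is definable in $M$, and its least element must be $b$. Thus each of the ten relations preserves the standard system. Each includes the internal extensions, so theorem~\ref{T.elim} applies to all of them with the same translation.

For the remaining two, use induction on formulas. It is enough to show that if $N$ is nonstandard and $N\satext\psi(\vec a)$, then the same holds in a computably saturated extension of $N$. Take $n$ as in theorem~\ref{T.local}. By lemma~\ref{L.types}, some internal extension of $N$ preserves $\tp_n(\vec a)$. This extension is computably saturated, and it satisfies $\psi(\vec a)$ by theorem~\ref{T.local}.
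\end{proof}

\section{A perfect set of independent reals}\label{S.perfect}

We turn to the strength of arbitrary extensions. A single number codes only one real, so we shall record a \emph{set} of reals in the standard system as a whole. For this we need a supply of continuum many reals, any selection of which can be added without adding the others.

For a real $B$, let $B_m=\{n\mid\langle m,n\rangle\in B\}$ be its $m$th row, and let $W_e^B$ be the $e$th set c.e.\ in $B$. Write $\of^*$ for inclusion modulo a finite set. An infinite set $C\of\omega$ \emph{decides} $B$ if $C\of^*B$ or $C\cap B$ is finite. Define
$$\Lim_C B=\{m\mid C\of^*B_m\}.$$
Given $C$ and a real $z$, let $\cl(S)$ be the closure of $S\cup\{z\}$ under join, the operations $B\mapsto W_e^B$, and $\Lim_C$. In particular, $\cl(S)$ is closed under Turing reducibility and jump. Its members are the values $t_C(\vec g)$, for $\vec g$ in $S$, of the countably many \emph{terms} built from variables, the constant $z$ and symbols for these operations. Each function $t_C$ is Borel.

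Say that $(C,P)$ is \emph{free over $z$} if $P\of2^\omega$ is a nonempty perfect set and
\begin{enumerate}
\item[(i)] $C$ decides every member of $\cl(P)$, and
\item[(ii)] $g\notin\cl(P\setminus\{g\})$ for every $g\in P$.
\end{enumerate}

\begin{theorem}\label{T.free}
Let $z$ be any real.
\begin{enumerate}
\item There is a pair $(C,P)$ that is free over $z$.
\item For any such pair and any $S\of P$, every world $M$ with $\SSy(M)\of\cl(S)$ has an elementary extension $N$, of size at most $|M|+|S|$, with $\SSy(N)=\cl(S)$. In particular, $\SSy(N)\cap P=S$.
\end{enumerate}
\end{theorem}

Statement (2) says that Ehrenfeucht's lemma on adding reals to countable models (see \cite{Gi,Wa}) holds for the families $\cl(S)$ with no restriction on cardinality. The difficulty in (1) is that $C$ has to decide continuum many sets which are themselves defined from $C$. We shall build $C$ and $P$ together.

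\subsection{Dense properties}

Perfect sets will always be nonempty. A \emph{box} is a finite product of perfect subsets of $2^\omega$. We use two classical theorems.

First, every Borel function from a box to $2^\omega$ is continuous on a smaller box. Indeed, it is continuous on a comeager set, and by Mycielski's theorem such a set contains a box \cite[8.38 and 19.1]{Ke}.

Second, the Halpern--L\"auchli theorem \cite{HaLa}, in its perfect-tree form \cite{La}, states the following. Suppose that $L\of\omega$ is infinite and that the $k$-tuples of binary strings with a common length in $L$ are colored with two colors. Then there are a box $Q$ and an infinite $L'\of L$ such that all tuples $(g_1{\restriction}\ell,\dots,g_k{\restriction}\ell)$, for $\vec g\in Q$ and $\ell\in L'$, have the same color.

Consider a property $R(\vec g,D)$ of $k$-tuples of reals and infinite sets $D\of\omega$. Call it \emph{dense} if it passes from $D$ to every infinite $E\of^*D$, and if for every $k$-dimensional box $Q$ and infinite $D$ there are a box $Q'\of Q$ and an infinite $D'\of D$ such that $R(\vec g,D')$ holds for all $\vec g\in Q'$.

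\begin{lemma}[Fusion lemma]\label{L.fusion}
Suppose we are given countably many dense properties, pairwise disjoint perfect sets $P_1,\dots,P_l$ and an infinite set $D$. Then there are perfect $Q_i\of P_i$ and an infinite $C\of D$ such that each property holds of $(\vec g,C)$ for every tuple $\vec g$ of distinct elements of $\bigcup_iQ_i$ of the appropriate length. In particular, a countable conjunction of dense properties of the same arity is dense.
\end{lemma}

\begin{proof}
Start with the family $\{P_1,\dots,P_l\}$ and the set $D$. At stage $j$, replace each member of the current family by two disjoint perfect subsets of diameter less than $2^{-j}$. Then consider in turn each of the first $j$ properties and each box whose sides are distinct members of the family. Shrink those members and the current infinite set so that the property holds throughout that box. There are finitely many such tasks, and later shrinking preserves the completed ones.

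Let $Q_i$ consist of the points of $P_i$ that survive every stage. This set is perfect. Let $C\of D$ be infinite and almost contained in each of the infinite sets chosen. Any tuple of distinct surviving points lies in distinct members of the family at all sufficiently late stages, so it has all the required properties. For the last assertion, first shrink the given box to one with disjoint sides.
\end{proof}

The next lemma is an instance of the known application of the Halpern--L\"auchli theorem to convergent subsequences of functions; compare \cite{La}.

\begin{lemma}\label{L.decide}
If $F:(2^\omega)^k\to2^\omega$ is Borel, then ``$D$ decides $F(\vec g)$'' is a dense property.
\end{lemma}

\begin{proof}
Shrink the given box so that $F$ is continuous on it, and identify each side with $2^\omega$. List $D$ as $n_0<n_1<\cdots$. By compactness there are $\ell_0<\ell_1<\cdots$ such that the truth of $n_j\in F(\vec g)$ depends only on the restrictions of the $g_i$ to $\ell_j$. Color the tuples of strings of length $\ell_j$ by this truth value. The Halpern--L\"auchli theorem gives a box $Q$ and an infinite $L'\of\{\ell_j\mid j\in\omega\}$. The set $\{n_j\mid\ell_j\in L'\}$ is contained in $F(\vec g)$ for all $\vec g\in Q$, or disjoint from it for all $\vec g\in Q$.
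\end{proof}

\subsection{The construction and the extension property}

\begin{proof}[Proof of theorem~\ref{T.free}]
(1) For a term $t$ with variables among $x_1,\dots,x_k$, where $k\geq1$, let $R_t(\vec g,D)$ say that
$$t_E(\vec g)=t_D(\vec g)\text{ for all infinite }E\of^*D,\quad\text{and $D$ decides $t_D(\vec g)$.}$$
This property passes to infinite almost-subsets of $D$. We prove that it is dense by induction on $t$. It suffices to arrange the first clause, since the value of $t$ is then a fixed Borel function of $\vec g$, to which lemma~\ref{L.decide} applies.

The first clause is automatic for variables and for $z$. For joins and the operations $W_e$, it follows from the same clause for the immediate subterms. Suppose that $t=\Lim s$. Shrink the box and the infinite set $D$ so that $R_s$ holds throughout, and let $F=s_D$. By lemmas~\ref{L.fusion} and~\ref{L.decide}, we may shrink the box further and find an infinite $D'\of D$ deciding every row of $F(\vec g)$, for every $\vec g$ in the box. For such $\vec g$ and any infinite $E\of^*D'$ we have
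$$t_E(\vec g)=\Lim_EF(\vec g)=\Lim_{D'}F(\vec g)=t_{D'}(\vec g).$$
This completes the induction.

Next, let $R'_t(\vec g,h,D)$ say that $R_t(\vec g,D)$ holds and $h\neq t_D(\vec g)$. This property is also dense. Given a box, first arrange $R_t$ on its first $k$ sides and make $t_D$ continuous there. Choose a point $(\vec g,h)$ of the resulting box with $h\neq t_D(\vec g)$, and intersect the sides with sufficiently small clopen neighborhoods of its coordinates.

Apply the fusion lemma to all the $R_t$ and $R'_t$, starting from $2^\omega$ and $\omega$. We obtain a perfect set $P$ and an infinite set $C$. The properties $R_t$ give (i), and the properties $R'_t$ give (ii).

(2) Let $K$ be any world with $\SSy(K)\of\cl(S)$, and let $g\in\cl(S)$. We find $K'\succ K$ of the same cardinality with $g\in\SSy(K')\of\cl(S)$.

The traces on $\omega$ of the definable relations of $K$ belong to $\cl(S)$. This is so even when $K$ is standard, since they are then arithmetical. Let $\gamma_n=\sum\{2^i\mid i\in g,\ i<n\}$. For each formula $\theta(m,x)$ with parameters in $K$, the set
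$$B^\theta=\{\langle m,n\rangle\mid K\models\theta(m,\gamma_n)\}$$
is computable from $g$ and such a trace. So $B^\theta$ and all its rows belong to $\cl(S)$. By (i), the formulas $\theta(x)$ over $K$ that hold of $\gamma_n$ for all but finitely many $n\in C$ form a complete type over $K$. Let $K'$ be the elementary extension generated by a realization $c$ of this type.

Clearly $\hat c=g$. Any element $d$ of $K'$ is $f(c)$ for some function $f$ definable in $K$. If $\theta(m,x)$ says that digit $m$ of $f(x)$ is $1$, then
$$\hat d=\Lim_CB^\theta\in\cl(S).$$
Thus $K'$ is as required.

Now well-order $\cl(S)$ and add its members one at a time, starting from $M$ and taking unions at limit stages. No new real appears at a limit, since each element of the union already belongs to an earlier model. The resulting $N$ has the required size and standard system. By (ii), $\cl(S)\cap P=S$.
\end{proof}

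\section{Third-order truth and the continuum hypothesis}

In this section the modality is arbitrary extension. All the constructions also work when the worlds are restricted to size at most $\cont$.

We first choose free pairs definably. If $P$ is presented by its tree, then ``$(C,P)$ is free over $z$'' is a $\Pi^1_1$ condition. It quantifies universally over terms, tuples of branches and assignments of reals to subterms, and the correctness of such an assignment is arithmetical. The Kond\^o--Addison theorem states that every $\Pi^1_1$ relation on reals has a $\Pi^1_1$ uniformization \cite[4E.4]{Mo}. So there is a map $z\mapsto(C_z,P_z)$, definable in second-order arithmetic, which assigns a free pair to each real.

Let $e_z:2^\omega\to P_z$ be the order-preserving homeomorphism. For $i\in\omega$ and $x\in2^\omega$, put
$$g_{i,x}=e_z(0^i1{}^\frown x).$$
These are distinct members of $P_z$, and they are second-order definable from $z$, $i$ and $x$. In what follows, worlds have a distinguished element $w$, and all these notions refer to $z=\hat w$.

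Call $M$ \emph{tame} if $\SSy(M)\of\cl(\SSy(M)\cap P_z)$. The $i$th \emph{column} of $M$ is the set of reals
$$M[i]=\{x\in2^\omega\mid g_{i,x}\in\SSy(M)\}.$$
A real $x$ may belong to a column without itself being coded in $M$. Columns can only grow in extensions, and over a tame world they can grow in any way we choose.

\begin{lemma}\label{L.columns}\
\begin{enumerate}
\item Every world with countable standard system has an extension that, for a suitable $w$, is tame and has all columns empty.
\item If $M$ is tame and $M[i]\of X_i\of2^\omega$ for all $i$, then $M$ has a tame extension $N$ with $N[i]=X_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both follow from theorem~\ref{T.free}(2). For (1), choose $z$ computing every member of the standard system, take $S=\emptyset$, and let $w$ code $z$ in the extension. For (2), take $S=(\SSy(M)\cap P_z)\cup\{g_{i,x}\mid i\in\omega,\ x\in X_i\}$.
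\end{proof}

Column $0$ will supply a name for every real, and column $1$ will be used to test that no name is missing. The later columns come in pairs, each pair holding a set of reals and its complement. Say that $M$ is \emph{$r$-ready} if
\begin{enumerate}
\item[(R1)] $M$ is tame and $M[0]=2^\omega$,
\item[(R2)] $M[2j]$ and $M[2j+1]$ are complementary subsets of $2^\omega$ for $1\leq j\leq r$, and
\item[(R3)] $M[i]=\emptyset$ for all $i\geq2r+2$.
\end{enumerate}

\begin{lemma}\label{L.ready}
From $r$ one can compute a formula $\Ready_r(w)\in\Lmod$ that holds in exactly the $r$-ready worlds.
\end{lemma}

\begin{proof}
By lemma~\ref{L.projective}, we may use any second-order property of coded reals, indicated by square brackets. Tameness says that for every $u$ there is $v$ such that
$$\bigl[\,\text{for some $k$, the first $k$ rows of $\hat v$ lie in $P_z$ and their closure contains $\hat u$}\,\bigr].$$
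The inclusion $M[i]\of M[j]$ is expressed by
$$\forall u\,\exists v\,\bigl[\,\forall x\,(\hat u=g_{i,x}\to\hat v=g_{j,x})\,\bigr].$$
In the same way we can express $M[0]\of M[i]\cup M[j]$, the disjointness of two columns, and (R3).

It remains to express $M[0]=2^\omega$. We claim that for tame $M$ this is equivalent to
$$M\satext\Box\,(\text{tame}\to\text{column $1$ is contained in column $0$}).$$
If column $0$ contains every real, then it does so in every extension, and the displayed assertion holds. If $x\notin M[0]$, then lemma~\ref{L.columns}(2) gives a tame extension that puts $x$ into column $1$ and leaves column $0$ unchanged, so the assertion fails.
\end{proof}

\begin{theorem}\label{T.third}
From a formula $\varphi(\vec n)$ of third-order arithmetic, with only number variables free, one can compute $\varphi^*\in\Lmod$ such that for every world $M$ with countable standard system and all standard $\vec n$,
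$$M\satext\varphi^*(\vec n)\quad\text{if and only if}\quad\varphi(\vec n)\text{ is true}.$$
For a sentence $\varphi$, one can also compute a sentence $\varphi^\dagger\in\Lmod$ that holds in all worlds if and only if $\varphi$ is true.
\end{theorem}

\begin{proof}
Treat equality of reals and of sets of reals as defined by extensionality. Rename variables so that a third-order quantifier in the scope of exactly $r$ others binds $A_{r+1}$. For each real variable $x$ choose a new number variable $u_x$. For a subformula $\psi$ in the scope of $r$ third-order quantifiers, we define a modal formula $\psi^r$ with the extra free variable $w$. Arithmetic atomic formulas are unchanged, connectives are preserved, and number quantifiers are relativized to $\st$. The remaining clauses are
\begin{align*}
(n\in x)^r&=\bigl[\exists y\,(\hat u_x=g_{0,y}\wedge n\in y)\bigr],\\
(x\in A_j)^r&=\exists v\,\bigl[\exists y\,(\hat u_x=g_{0,y}\wedge\hat v=g_{2j,y})\bigr],\\
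(\exists x\,\psi)^r&=\exists u_x\,\bigl(\bigl[\exists y\ \hat u_x=g_{0,y}\bigr]\wedge\psi^r\bigr),\\
(\exists A_{r+1}\,\psi)^r&=\Diamond\bigl(\Ready_{r+1}(w)\wedge\psi^{r+1}\bigr).
\end{align*}

Suppose that $M$ is $r$-ready, that the free number variables of $\psi$ have standard values, and that $u_x$ codes $g_{0,x}$ for each free real variable $x$. We claim that $M\satext\psi^r$ if and only if $\psi$ is true when $A_j=M[2j]$ for $1\leq j\leq r$.

The proof is by induction on $\psi$. The atomic cases hold by the definition of the columns, and the connectives and number quantifiers are immediate. The clause for $\exists x$ is correct because $M[0]=2^\omega$.

Consider $\exists A_{r+1}\,\psi$. If $N\supseteq M$ is $(r+1)$-ready, then $N[2j]=M[2j]$ for $1\leq j\leq r$, since two complementary sets cannot grow and remain disjoint. Thus if $N\satext\psi^{r+1}$, then by induction $N[2r+2]$ is a witness for $A_{r+1}$. Conversely, suppose that $A$ is a witness. By (R3) and lemma~\ref{L.columns}(2), there is a tame extension $N$ with $N[2r+2]=A$, with $N[2r+3]=2^\omega\setminus A$, and with all other columns unchanged. Then $N$ is $(r+1)$-ready and satisfies $\psi^{r+1}$ by induction. This proves the claim.

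By lemma~\ref{L.columns}, every world with countable standard system has a $0$-ready extension. We may therefore take
$$\varphi^*=\Diamond\exists w\,(\Ready_0(w)\wedge\varphi^0)\qquad\text{and}\qquad\varphi^\dagger=\forall w\,(\Ready_0(w)\to\varphi^0).\qedhere$$
\end{proof}

The continuum hypothesis is a sentence of third-order arithmetic, so we obtain the following.

\begin{corollary}
There is a sentence of potentialist arithmetic that holds in any given countable world, under the arbitrary-extension modality, if and only if the continuum hypothesis is true.
\end{corollary}

Theorem~\ref{T.third} is optimal for the worlds used in its proof.

\begin{theorem}\label{T.exact}
In the system of worlds of size at most $\cont$ under extension, the set of $\Lmod$ sentences true in all worlds is many-one equivalent to third-order truth. If $\N\models T$, then the modally definable subsets of $\N$ are exactly the third-order definable ones. For the system of countable worlds, the same holds with second order in place of third.
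\end{theorem}

\begin{proof}
The lower bounds are theorem~\ref{T.third} and lemma~\ref{L.projective}. For the upper bounds, a world of size at most $\cont$ has a copy coded by a set of reals. The operator $\Diamond$ then becomes a third-order quantifier over such codes and over embeddings between the coded worlds. Countable worlds and their embeddings are coded by reals.
\end{proof}

Some hypothesis on $M$ is needed in theorem~\ref{T.third}. If $\SSy(M)$ contains every real, then all extensions preserve it and theorem~\ref{T.elim} applies. So if $M$ is an $\aleph_1$-saturated world whose complete theory is arithmetical, its modal theory reduces to second-order truth.

\begin{question}\label{Q.large}
When worlds of all cardinalities are allowed, is the modal theory of the standard model under arbitrary extension still reducible to third-order truth?
\end{question}

\section{The quantified modal logic of arithmetic potentialism}

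The sentences considered so far use the vocabulary of arithmetic. We now show that all their complexity is already present among the logical validities. The method is that of Artemov and Vardanyan, with an additional step needed to make the resulting isomorphisms agree across worlds.

\begin{theorem}\label{T.pure}
There is a computable map $\varphi\mapsto\varphi^\flat$ from $\Lmod$ sentences to pure modal sentences such that $\varphi$ holds in all worlds if and only if every realization of $\varphi^\flat$ holds in all worlds. This is so for end-extensions and for arbitrary extensions, with or without an infinite cardinal bound on the size of worlds.
\end{theorem}

\begin{proof}
Take five relation symbols, for the order and for the graphs of $0$, $1$, addition and multiplication. Let $\varphi^R$ be $\varphi$ rewritten with these symbols. Let $\delta$ be a pure sentence saying that they define a model of the finitely axiomatizable theory $\mathrm I\Sigma_1$, and that each symbol $R$ satisfies
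$$\forall\vec x\,\bigl((R\vec x\to\Box R\vec x)\wedge(\neg R\vec x\to\Box\neg R\vec x)\bigr).$$
Put $\varphi^\flat=(\Box\delta\to\varphi^R)$. Under the intended realization, $\varphi^\flat$ is equivalent to $\varphi$, which gives one direction.

For the other, fix a realization and a world satisfying $\Box\delta$, and consider only worlds accessible from it. In each such world $M$, the realization defines a model $K_M\models\mathrm I\Sigma_1$ with domain $M$, and $K_M$ is a substructure of $K_N$ whenever $M\sqsubseteq N$. By recursion in $M$, define $j_M(0)=0^{K_M}$ and let $j_M(n+1)$ be the $K_M$-successor of $j_M(n)$. Induction in $M$ shows that $j_M$ is an isomorphism of $M$ onto an initial segment of $K_M$.

\emph{The relations of $K_M$ are $\Delta_1$ in $M$, with parameters.} Let $\theta$ be one of the five defining formulas or its negation. If $M\models\theta(\vec a)$, then
\begin{equation}\tag{$**$}
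M\models\Prov_k(\theta(\vec a))\quad\text{for some standard }k.
\end{equation}
Otherwise, overspill and (d), or the ordinary completeness theorem when $M$ is standard, would give an end-extension satisfying $\neg\theta(\vec a)$, contrary to $\delta$. If $M$ is nonstandard, choose a nonstandard $k$ with $M\models\Con(T_k)$. Applying $(**)$ to both $\theta$ and its negation shows that $\theta(\vec a)$ is equivalent in $M$ to $\Prov_k(\theta(\vec a))$. If $M$ is standard, use provability in $T$ instead. It follows also that $j_M$ is $\Sigma_1$-definable in $M$.

\emph{The map $j=j_M$ is onto.} This is Tennenbaum's argument, carried out inside $M$. Suppose that $c\in K_M$ lies above the range of $j$. In $K_M$, let $d$ code the set of programs $e<c$ that output $0$ on input $e$ by a computation with code below $c$. The set
$$Y=\{e\in M\mid\text{digit $j(e)$ of $d$ is $1$ in }K_M\}$$
is $\Delta_1$ in $M$, since that digit can be found by searching for the quotient and remainder of $d$ on division by $j(2^{e+1})$. So some program $e\in M$ computes the characteristic function of $Y$ in $M$. Its computation on input $e$ is carried by $j$ to a computation below $c$. Hence the output is $0$ if and only if $e\in Y$, a contradiction.

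\emph{If $M\sqsubseteq N$, then $j_N$ extends $j_M$.} This is clear when $M$ is standard. Otherwise fix $n\in M$, and let $s\in M$ code the sequence $\langle j_M(i)\mid i\leq n\rangle$. Let $\theta$ be the formula realizing addition, and let $o=1^{K_M}=1^{K_N}$. By $(**)$,
$$M\models\forall i<n\ \Prov_k(\theta(s_i,o,s_{i+1}))$$
for every nonstandard $k$. The least $k$ for which this holds is therefore standard. The assertion is $\Sigma_1$ over $\PA$, so it persists to $N$ with this standard $k$. Reflection in $N$ gives $N\models\forall i<n\ \theta(s_i,o,s_{i+1})$. Since $s_0=0^{K_N}$, we conclude that $j_N(n)=s_n=j_M(n)$.

Thus the maps $j_M:M\cong K_M$ commute with the inclusions between worlds. By induction on modal formulas, $M\models\psi(\vec a)$ if and only if the realization of $\psi^R$ holds of $j_M(\vec a)$ in $M$. In particular, if $\varphi$ holds in every world, then the realization of $\varphi^R$ holds wherever $\Box\delta$ does.
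\end{proof}

We can now complete the proof of the main theorem.

\begin{theorem}\
\begin{enumerate}
\item If $\N\models T$, the quantified modal logic of end-extensions is many-one equivalent to $\KO^{(\omega)}$.
\item Third-order truth is many-one reducible to the quantified modal logic of arbitrary extensions. For worlds of size at most $\cont$, the two are many-one equivalent.
\item There is a pure modal sentence that is valid for arbitrary extensions if and only if the continuum hypothesis holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\N\satend\varphi$ if and only if $(\forall x\,\st(x))\to\varphi$ holds in all worlds. So theorems~\ref{T.standard} and~\ref{T.pure} give the lower bound.

For the upper bound, let $\rho$ range over codes for realizations. For each pure formula $\alpha$, the relation $\N\satend\alpha^\rho(\vec a)$ between $\rho$ and $\vec a$ is definable in $(\N,\KO)$, effectively in $\alpha$. The atomic case holds because $\KO$ computes arithmetic truth. The induction then proceeds as in theorem~\ref{T.standard}, whose $\Sigma^1_1$ condition is uniform in the formula. Likewise, the assertion that every $\alpha^\rho$ holds in every nonstandard world is $\Pi^1_1$. Hence the validity of a pure sentence $\alpha$ is expressed by a sentence about $(\N,\KO)$ computed from $\alpha$.

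(2) The reduction is $\varphi\mapsto(\varphi^\dagger)^\flat$. For the upper bound, use the translation of theorem~\ref{T.exact}. First-order satisfaction in a coded world is uniformly definable in third-order arithmetic, so the quantifier over realizations is just another number quantifier.

(3) Apply the reduction in (2) to the continuum hypothesis.
\end{proof}

\section{Closing philosophical remarks}

Hamkins argues that convergent potentialism is implicitly actualist, because the limit structure can be recovered within its modal language. Branching potentialism, marked by the logic S4, is offered as the more radical alternative. The results above suggest that branching alone does not settle what a potentialist is committed to.

For the end-extensional potentialist at a nonstandard world, the possibilities do branch, but every fact about them is already a fact about the present world and its standard cut. Someone who accepts that one model, and who can distinguish its standard numbers from the rest, can make all the same assertions with no modal vocabulary. These assertions are also insensitive to the ambient set theory. By corollary~\ref{C.omega} and theorem~\ref{T.standard}, their truth at a given world is absolute between transitive models of ZFC containing that world.

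The potentialist who allows arbitrary extensions is in a different position. Even when the present world is countable, to hold that each of its modal sentences has a determinate truth value is to hold the same of the continuum hypothesis. Restricting attention to the laws of modal logic does not avoid this, since the continuum hypothesis is equivalent to the validity of one such law. A potentialist who wants to avoid the commitment must restrict the possible worlds, for example to the countable ones, or give up the determinacy of the modal language. The propositional logic S4, which the two systems share, does not reveal this difference between them.

\end{document}
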